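\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newcommand{\eq}[2]{\begin{equation}\label{#1}#2 \end{equation}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\eps}{{\epsilon}}
\newcommand{\St}{{\rm St}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Secondary Dehn Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
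\maketitle

\section{Introduction}

In \cite{H}, Hadwiger studies equidecomposability of polytopes under an
arbitrary group of motions containing the translations. Such a group has the
form $V\rtimes G$, where $V$ is a Euclidean vector space of dimension $n$ and
$G\subset O(V)$. Let $\sP(V,G)$ be the abelian group generated by the
$n$-dimensional polytopes in $V$, modulo dissection and the action of
$V\rtimes G$. By Zylev's theorem (\cite{S}, \S 1.3), two polytopes are
equidecomposable if and only if they have the same class. Hilbert's third
problem for $G$ asks for a complete set of invariants on this group. (For
recent accounts, cf. \cite{KKT} and \cite{M}, \S 1.)

There is a natural candidate. For a real vector space $W$, write $\St(W)$ for
the group generated by polyhedral cones of full dimension in $W$, modulo
dissection and modulo convex cones containing a line. A face $\sigma$ of a
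convex polytope $P$ has a direction $\vec\sigma\subset V$, and $P$ determines a
cone $C_\sigma\subset V/\vec\sigma$. Summing over faces of positive dimension,
$P$ itself included, one gets the Dehn invariant
\eq{1.1}{\delta_G(P):=\sum_\sigma \vol(\sigma)\otimes[C_\sigma]\in
\Big(\bigoplus_{0\neq U\subset V}\R\otimes\St(V/U)\Big)_G .}
Here the subscript $G$ denotes coinvariants. For $G=O(3)$ this is the volume
together with Dehn's element of $\R\otimes\R/\pi\Z$. Put
\eq{1.2}{\sK(V,G):=\ker\delta_G\subset\sP(V,G).}
This kernel vanishes for $G=O(3)$ by Sydler \cite{Sy}, for $G=O(4)$ by Jessen
\cite{J}, and for $G$ trivial, hence for $G$ finite, by Jessen-Thorup \cite{JT}
and Sah \cite{S}. We consider the question whether it vanishes for every closed
subgroup $G$. The answer is yes for $n\le 4$, and no for every $n\ge 6$.

For the simplest counterexamples we solve the classification problem
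completely. Let the circle $T=\R/2\pi\Z$ act on $V=\C^m$ or $\C^m\oplus\R$ with
weights $0<a_1<\ldots<a_m$, and put $A=\R/\pi\Q$. We prove in \S 3 that
\eq{1.3}{\sK(V,T)\cong\bigoplus_{\pm\eps}\C\otimes_\Q
{\textstyle\bigwedge}^{|\eps|}_\Q A .}
Here $\eps$ runs, up to sign, through the nonzero vectors in $\{0,1,-1\}^m$ with
$\sum\eps_ia_i=0$, and $|\eps|$ is the number of nonzero entries. Thus the Dehn
invariant is complete exactly when the weights have distinct subset sums. The
missing invariants are explicit. For the weights $1,2,3$ there is only one,
\eq{1.4}{\Phi(P)=\sum_{\sigma_3\subset\sigma_4\subset\sigma_5}
\Big(\int_{\sigma_3}dz_1\wedge dz_2\wedge d\bar z_3\Big)\otimes
\theta(\vec\sigma_3)\wedge\theta(\vec\sigma_4)\wedge\theta(\vec\sigma_5),}
where $\sigma_i$ is a face of dimension $i$ and $\theta$ is an angular
coordinate on the $T$-orbits of subspaces.

In \S 4 we show that the failure is not confined to abelian groups. For the
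irreducible representation of $SO(3)$ of dimension $7$, we construct an
injection
\eq{1.5}{H_3(SO(3),\Q)\otimes_\Q\R\inj\sK(\R^7,SO(3)).}
Here, as everywhere in this paper, homology is that of the underlying discrete
group. The source has infinite dimension, as one sees by means of the
dilogarithm.

The positive result is proved in \S 5. If $G$ is closed, with identity component
$G^0$, then
\eq{1.6}{\sK(V,G)=0\quad\text{whenever}\quad\dim V/V^{G^0}\le 4 .}
There is no bound on $n$ here. In particular this solves Hilbert's third problem
for $U(2)$ and $SU(2)$ acting on $\C^2$. We do not decide the case $n=5$, and we
prove nothing about the classical problem $G=O(n)$, $n\ge 5$.

The closest earlier work is that of Dupont \cite{D1}, who expresses translational
scissors congruence through flag complexes, and identifies the kernel of volume
and Dehn invariant in $\R^3$ with $H_2(SO(3),\R^3)$. Our map $\tau$ in
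\eqref{2.6} generalizes his construction. In \S\S 3 and 4 we combine it with the
method of localization to fixed points from the theory of transformation groups.

\section{Flag complexes}

Fix an orientation of $V$. Let $0\le q\le n$ and write $c=n-q$. Exterior powers
of real vector spaces are taken over $\R$, and those of $A$ over $\Q$. Define a
complex $F=F^q(V)$ by
\eq{2.1}{F_0={\textstyle\bigwedge}^qV,\qquad
F_j=\bigoplus_{U_1\subsetneq\ldots\subsetneq U_j\subsetneq V}
{\textstyle\bigwedge}^qU_1 .}
The $U_i$ are linear subspaces, and
$$\partial(w;U_1,\dotsc,U_j)=\sum_i(-1)^{i-1}
(w;U_1,\dotsc,\widehat{U_i},\dotsc,U_j).$$
The complex lies in degrees $0,\dotsc,c$. Put
$\sD^q=\sD^q(V):=H_c(F)\subset F_c$.

Let $P$ be a convex polytope. A chain of faces
$\sigma_q\subset\ldots\subset\sigma_n=P$, with $\dim\sigma_i=i$, orients
$\sigma_q$ by successive passage to the boundary. It therefore defines a volume
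element $[\sigma_q]\in\bigwedge^q\vec\sigma_q$. The Hadwiger invariant is the sum
over all such chains
\eq{2.2}{h^q(P)=\sum([\sigma_q];\vec\sigma_q,\dotsc,\vec\sigma_{n-1})\in\sD^q .}
The basic theorem on translational scissors congruence says that
\eq{2.3}{(h^q):\sP(V,1)\xrightarrow{\ \cong\ }\bigoplus_{q=1}^n\sD^q(V).}
Injectivity is due to Jessen-Thorup \cite{JT} and Sah \cite{S}, and the
description of the image to Dupont (\cite{D1}, and \cite{D2}, Chapter 4). The
isomorphism is $SO(V)$-equivariant, and dilation by $\lambda>0$ acts on $\sD^q$
by $\lambda^q$.

In particular, the source and target of $\delta_G$ are $\Q$-vector spaces. If
$G_0\subset G$ is normal of finite index, it follows that
\eq{2.4}{\sK(V,G)=\sK(V,G_0)_{G/G_0}.}
We may and do assume from now on that $G\subset SO(V)$.

The next lemma goes back to Lusztig \cite{L} and Dupont. We recall the argument.

\begin{lem}\label{lem2.1} $H_j(F^q(V))=0$ for $j\neq c$.
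\end{lem}
\begin{proof} For $q=n$ there is nothing to prove. For $q=0<n$ the complex is
acyclic, because the zero subspace is a cone point. Otherwise choose a line $L$
and use induction on $n$. The flags which do not end in a hyperplane $H$
complementary to $L$ span a subcomplex $F'$. The quotient is
$\bigoplus_HF^q(H)[1]$, with homology in degree $c$ only. By $U\mapsto U+L$, the
complex $F'$ is homotopy equivalent to its subcomplex of flags with
$U_1\supset L$, which is an extension of $F^q(V/L)$ by $F^{q-1}(V/L)$. Thus
$H_j(F')=0$ for $j<c-1$, and $H_{c-1}(F')$ injects into $\sD^q(V/L)$. Since any
one $H$ maps isomorphically to $V/L$, the connecting map is onto $H_{c-1}(F')$.
\end{proof}

For $c>0$, let $E\subset F$ be the subcomplex spanned by $F_0$ and the flags with
$\dim U_1>q$. For $c=0$ put $E=0$. In both cases $E_c=0$. By the Solomon-Tits
theorem, $F/E$ has homology only in degree $c$. The top homology of the Tits
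building of $W$ is $\St(W)$, twisted by the orientation of $W$, a cone
corresponding to the signed sum of its flags of faces (\cite{D2}, Chapter 3).
Therefore
$$\sC^q=\sC^q(V):=H_c(F/E)=\bigoplus_{\dim U=q}\R\otimes\St(V/U),$$
and the image of $h^q(P)$ in $\sC^q$ is the contribution of the $q$-dimensional
faces to \eqref{1.1}.

Now pass to hyperhomology. We have $H_c(G,F)=\sD^q_G$ and $H_c(G,F/E)=\sC^q_G$.
This proves

\begin{prop}\label{prop2.2} One has $\sK(V,G)=\bigoplus_{q=1}^{n-1}\sK^q$, where
\eq{2.5}{\sK^q=\ker(\sD^q_G\to\sC^q_G)={\rm image}\big(H_c(G,E)\to H_c(G,F)\big).}
In particular, for $0<q<n$ the inclusion $F_0\subset E$ defines a map, natural in
$G$,
\eq{2.6}{\tau:H_c(G,{\textstyle\bigwedge}^qV)\to\sK^q .}
\end{prop}

\begin{remark}\label{rem2.3} One can refine \eqref{1.1} by recording, for each
proper face $\sigma$, its class in $\sP(\vec\sigma,1)$ instead of its volume. For
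faces of dimension $r$, this amounts to dividing $F$ by the subcomplex of flags
having no member of dimension $r$. That subcomplex contains $F_0$, so the refined
invariants also vanish on the image of $\tau$. All our counterexamples lie in
this image.
\end{remark}

\section{Circle groups}

Let $T=\R/2\pi\Z$ act continuously and orthogonally on $V$. We have
$T\otimes\Q=A$ and $H_i(T,\Q)=\bigwedge^iA$. On a nontrivial irreducible
representation $X$, some $t\in T$ acts with $t-1$ invertible. As $t$ is central,
$H_*(T,X)=0$.

Fix $0<q<n$. Let $F^{\rm inv}\subset F$ be spanned by $F_0$ and the flags of
invariant subspaces, and let $M\subset F^{\rm inv}$ be the subcomplex of
$T$-invariant elements. It has a complement whose terms are sums of nontrivial
irreducible representations, so
\eq{3.1}{H_*(T,F^{\rm inv})={\textstyle\bigwedge}^*A\otimes H_*(M).}
Write $\bar F^{\rm inv}$ and $\bar M$ for the images in $F/E$. The analog of
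\eqref{3.1} holds for them.

\begin{prop}\label{prop3.1} The inclusion $M\subset F$ induces an isomorphism
$$\bigoplus_j{\textstyle\bigwedge}^{c-j}A\otimes
\ker\big(H_j(M)\to H_j(\bar M)\big)\cong\sK^q .$$
\end{prop}
\begin{proof} Put $Q=F/F^{\rm inv}$ and $\bar Q=F/(F^{\rm inv}+E)$. A subspace
which is not invariant has finite stabilizer. The terms of $Q$ and $\bar Q$ are
therefore sums of modules induced from finite groups, and have no higher
homology. So their hyperhomology is computed by the complexes of coinvariants,
and vanishes above degree $c$. We get a diagram with exact rows
$$\begin{CD}
0 @>>> H_c(T,F^{\rm inv}) @>>> \sD^q_T @>>> H_c(Q_T)\\
@. @VVV @VVV @VVV\\
0 @>>> H_c(T,\bar F^{\rm inv}) @>>> \sC^q_T @>>> H_c(\bar Q_T).
\end{CD}$$
The right vertical arrow is injective, because $c$ is the top degree and
$Q_c=\bar Q_c$. The other two vertical arrows thus have the same kernel. Now
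apply \eqref{3.1}.
\end{proof}

For the rest of this section, $V$ is $\C^m$ or $\C^m\oplus\R$, with coordinates
$z_1,\dotsc,z_m$ and possibly $x$. The element $t$ multiplies $z_k$ by
$e^{ia_kt}$ and fixes $x$, and $0<a_1<\ldots<a_m$. The irreducible summands $V_k$,
$k\in\sI$, are pairwise non-isomorphic, so the invariant subspaces are just their
partial sums. Decompose
$${\textstyle\bigwedge}^qV=\bigoplus_{I\subset\sI}\Lambda_I,\qquad
\Lambda_I=\bigoplus_{q_k>0,\ \sum q_k=q}\ \bigotimes_{k\in I}
{\textstyle\bigwedge}^{q_k}V_k .$$
Then $M=\bigoplus_I\Lambda_I^T\otimes B_I$, where $B_I$ is the augmented chain
complex of the ordered set $\{J\mid I\subset J\subsetneq\sI\}$, with the
augmentation in degree $0$. For $I\neq\sI$ this set has a least element, and
$B_I$ is acyclic. For $I=\sI$ it is empty. Hence the homology of $M$ is
$\Lambda_\sI^T$, placed in degree $0$. Since $\bar M_0=0$, proposition
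\ref{prop3.1} gives
\eq{3.2}{\tau:{\textstyle\bigwedge}^cA\otimes\Lambda_\sI^T
\xrightarrow{\ \cong\ }\sK^q .}

By a {\it relation} we mean a nonzero $\eps\in\{0,1,-1\}^m$ with
$\sum\eps_ka_k=0$. Let $\alpha_\eps$ be the wedge product, over $k$, of $dz_k$,
$d\bar z_k$ or $dz_k\wedge d\bar z_k$ according as $\eps_k=1,-1$ or $0$,
multiplied by $dx$ if $n$ is odd. This form is $T$-invariant, has degree
$n-|\eps|$, and vanishes on every proper invariant subspace. The $\alpha_\eps$
with $|\eps|=c$ are a basis of the dual of $\Lambda^T_\sI\otimes_\R\C$, and
$\alpha_{-\eps}=\pm\bar\alpha_\eps$. Choosing one relation from each pair
$\pm\eps$, we obtain
\eq{3.3}{(\alpha_\eps):\Lambda_\sI^T\xrightarrow{\ \cong\ }
\bigoplus_{\pm\eps,\ |\eps|=c}\C .}

It remains to find invariants of polytopes which detect these classes. Choose a
function $\theta$ from the set of subspaces of $V$ to $A$ such that
\eq{3.4}{\theta(tU)=\theta(U)+t\quad\text{for $t\in T$ and $U$ not invariant.}}
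This can be done orbit by orbit, since finite subgroups of $T$ die in $A$. Fix a
relation $\eps$ with $|\eps|=c$, and define
\eq{3.5}{\begin{gathered}
\phi_j:F_j\to\C\otimes_\Q{\textstyle\bigwedge}^jA,\\
\phi_j(w;U_1,\dotsc,U_j)=\alpha_\eps(w)\otimes
\theta(U_1)\wedge\ldots\wedge\theta(U_j).
\end{gathered}}

\begin{lem}\label{lem3.2} For $t\in T$ and $y\in F_j$,
$$\phi_j(ty)-\phi_j(y)=t\wedge\phi_{j-1}(\partial y).$$
\end{lem}
\begin{proof} For $j=0$ both sides are zero. Let $y=(w;U_1,\dotsc,U_j)$. If
$\alpha_\eps(w)=0$, all terms vanish. Otherwise no $U_i$ is invariant, so
\eqref{3.4} applies to each. Writing $\theta_i=\theta(U_i)$, the assertion becomes
$$(\theta_1+t)\wedge\ldots\wedge(\theta_j+t)-\theta_1\wedge\ldots\wedge\theta_j
=t\wedge\sum_i(-1)^{i-1}\theta_1\wedge\ldots\widehat{\theta_i}\ldots
\wedge\theta_j,$$
which holds because $t\wedge t=0$.
\end{proof}

Thus $\phi_c$ is $T$-invariant on cycles.

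\begin{defn} The secondary Dehn invariant attached to $\eps$ is
$$\Phi_\eps:=\phi_c\circ h^q:\sP(V,T)\to
\C\otimes_\Q{\textstyle\bigwedge}^cA;\qquad c=|\eps|,\ q=n-c .$$
\end{defn}

\begin{lem}\label{lem3.4} For $t_1,\dotsc,t_c\in T$ and $w\in(\bigwedge^qV)^T$,
$$\Phi_\eps\,\tau(t_1\wedge\ldots\wedge t_c\otimes w)
=\pm c!\;\alpha_\eps(w)\otimes t_1\wedge\ldots\wedge t_c,$$
with a sign depending only on $c$.
\end{lem}
\begin{proof} By naturality we may compute $\tau$ for the group $\Z^c$, whose
basis vector $e_i$ acts by $t_i$. The hyperhomology is that of the Koszul complex
$\bigwedge^\bullet\Z^c\otimes F$. For $I=\{i_1<\ldots<i_r\}$ its differential is
$$d(e_I\otimes y)=\sum_s(-1)^{r-s}e_{I-i_s}\otimes(t_{i_s}y-y)
+(-1)^re_I\otimes\partial y .$$
Put $t_I=t_{i_1}\wedge\ldots\wedge t_{i_r}$ and $\kappa_r=(-1)^{r(r-1)/2}r!$, and
define
$$\Psi(e_I\otimes y)=\kappa_r\,t_I\wedge\phi_j(y),\qquad y\in F_j .$$
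For $r\ge1$, lemma \ref{lem3.2} gives
$$\Psi\,d(e_I\otimes y)=\big(r\kappa_{r-1}+(-1)^r\kappa_r\big)\,
t_I\wedge\phi_{j-1}(\partial y)=0 .$$
Since $F_{c+1}=0$, this shows that $\Psi$ kills all boundaries of total degree
$c$. By definition of $\tau$, the cycle $e_1\wedge\ldots\wedge e_c\otimes w$ is
homologous to $\pm1\otimes z$, where $z\in\sD^q$ represents
$\tau(t_1\wedge\ldots\wedge t_c\otimes w)$. Apply $\Psi$ to both.
\end{proof}

\begin{thm}\label{thm3.5} Let $T$ act on $V=\C^m$ or $\C^m\oplus\R$ with weights
$0<a_1<\ldots<a_m$. The secondary Dehn invariants give an isomorphism
$$(\Phi_\eps):\sK(V,T)\xrightarrow{\ \cong\ }
\bigoplus_{\pm\eps}\C\otimes_\Q{\textstyle\bigwedge}^{|\eps|}A,$$
independent of the choice of $\theta$. Two polytopes are equidecomposable under
$V\rtimes T$ if and only if $\delta_T$ and all the $\Phi_\eps$ agree on them.
\end{thm}
\begin{proof} The invariant $\Phi_\eps$ vanishes on $\sK^q$ unless
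$|\eps|=n-q$. For fixed $q$, combine \eqref{3.2}, \eqref{3.3} and lemma
\ref{lem3.4}. The last assertion follows from Zylev's theorem.
\end{proof}

\begin{cor} For every $n\ge6$ there are a circle subgroup $T\subset SO(n)$ and two
polytopes in $\R^n$ which have the same Dehn invariant $\delta_T$, in particular
the same volume, but are not equidecomposable under $\R^n\rtimes T$.
\end{cor}
\begin{proof} Take $a_k=k$ and $\eps=(1,1,-1,0,\dotsc,0)$. Every element of
$\sP(V,T)$ is the difference of the classes of two polytopes, not necessarily
convex.
\end{proof}

\section{The dilogarithm in dimension seven}

In this section $G=SO(3)$, and $N\cong O(2)$ is the normalizer of a maximal
torus. Define a $G$-module $I$ by
\eq{4.1}{0\to I\to\Q[G/N]\to\Q\to0 .}
A proper closed subgroup $H\subset G$ is finite or conjugate to a subgroup of
$N$. The group $N$ fixes one point of the projective plane $G/N$, and the other
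points have finite stabilizers in $N$. In either case \eqref{4.1} splits over
$H$, and $I$ is a projective $\Q[H]$-module.

\begin{lem}\label{lem4.1} Let $X$ be a complex of $\Q[G]$-modules in degrees
$0,\dotsc,c$, whose terms are sums of modules induced from proper closed
subgroups. Then $H_{c+1}(N,X)\to H_{c+1}(G,X)$ is onto.
\end{lem}
\begin{proof} Tensor \eqref{4.1} with $X$. By Shapiro's lemma, it suffices to
show that $H_c(G,I\otimes X)\to H_c(N,X)$ is injective. The projectivity just
noted gives $H_i(G,I\otimes X_j)=0$ for $i>0$. Hence $H_c(G,I\otimes X)$ is a
subgroup of $(I\otimes X_c)_G$. The splitting shows that
$(I\otimes X_c)_G\to(X_c)_N$ is injective. The composite of these two injections
factors through $H_c(N,X)$.
\end{proof}

\begin{prop}\label{prop4.2} Let $V$ be an irreducible representation of $G$, let
$0<q<n$, and assume $c=n-q$ is odd. Then $\tau$ is injective on
$H_c(G,\Q)\otimes(\bigwedge^qV)^G$.
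\end{prop}
\begin{proof} Since $V$ is irreducible, every nonempty flag occurring in $F$ has
a proper closed stabilizer. So lemma \ref{lem4.1} applies to $X=F/F_0$. The kernel
of $\tau$ is the image of $H_{c+1}(G,X)\to H_c(G,F_0)$, and therefore lies in the
image of $H_c(N,F_0)$. Projecting $F_0$ onto its direct summand
$(\bigwedge^qV)^G$, we see that an element of
$H_c(G,\Q)\otimes(\bigwedge^qV)^G$ killed by $\tau$ comes from
$H_c(N,\Q)\otimes(\bigwedge^qV)^G$. But $H_c(N,\Q)=0$, because inversion acts on
$\bigwedge^cA$ by $(-1)^c$.
\end{proof}

The following fact is known (cf. \cite{C}, \cite{D2}). We recall the standard
argument by Galois conjugation, since it shows where the classes come from.

\begin{lem}\label{lem4.3} The space $H_3(SO(3),\Q)=H_3(SU(2),\Q)$ has infinite
dimension.
\end{lem}
\begin{proof} For a prime $p$, the field $\Q(\sqrt[3]p)$ has one real and one
complex place. Take an order in the Hamilton quaternions over this field, and a
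torsion free subgroup $\Gamma_p$ of finite index in its group of units of norm
$1$. The complex place makes $\Gamma_p$ a cocompact lattice in $SL_2(\C)$
(\cite{MR}, \S 8.2), so $\Gamma_p$ is the fundamental group of a closed oriented
hyperbolic $3$-manifold. The real place embeds $\Gamma_p$ in $SU(2)$. Let
$\xi_p\in H_3(SU(2),\Q)$ be the image of the fundamental class.

Let $D:H_3(SL_2(\C),\Q)\to\R$ be the hyperbolic volume class, which is given by the
Bloch-Wigner dilogarithm. It vanishes on $SU(2)$, as this group fixes a point of
hyperbolic space. By Kummer theory there is an automorphism $\gamma$ of $\C$ which
multiplies $\sqrt[3]p$ by a primitive cube root of $1$ and fixes $\sqrt[3]{p'}$
for all primes $p'\neq p$. Then $D(\gamma\xi_p)$ is, up to sign, the volume of the
manifold. For $p'\neq p$, the automorphism $\gamma$ fixes the character of the
irreducible representation $\Gamma_{p'}\to SU(2)$, so it changes this
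representation only by a conjugation. Thus $D(\gamma\xi_{p'})=0$, and the $\xi_p$
are linearly independent.
\end{proof}

\begin{thm}\label{thm4.4} Let $V$ be the irreducible representation of $SO(3)$ of
dimension $n=2k+1$, with $k\ge3$ odd. There is an injection
$$H_3(SO(3),\Q)\otimes_\Q\R\inj\sK(V,SO(3)).$$
In particular $\sK(V,SO(3))$ is a real vector space of infinite dimension.
\end{thm}
\begin{proof} By the Clebsch-Gordan formula, $V$ carries an invariant trilinear
form, unique up to a scalar. It is alternating, because $V$ occurs in
$\bigwedge^2V$ for $k$ odd. Thus
$(\bigwedge^{n-3}V)^G\cong(\bigwedge^3V)^G\cong\R$. Apply proposition
\ref{prop4.2} with $c=3$, and lemma \ref{lem4.3}.
\end{proof}

\section{Groups which move at most four dimensions}

We first show how to remove a fixed vector. The tool is a variant of the classical
decomposition of a polytope into orthoschemes.

For $z\in\sD^q(V)$ and a hyperplane $H$, the part of $z$ supported on flags ending
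in $H$ is a cycle $z_H\in\sD^q(H)$. We call it the face of $z$ along $H$. (For
$q=n$ all faces are zero.) Faces of elements of $\sC^q(V)$ are defined in the same
way. The face of $h^q(P)$ along $H$ is the signed sum of the $h^q$ of the facets of
$P$ parallel to $H$. The equation $\partial z=0$ implies
\eq{5.1}{\sum_Hz_H=0\ \text{ in }{\textstyle\bigwedge}^qV\ \text{ if }c=1;\qquad
\sum_{H\supset Z}(z_H)_Z=0\ \text{ if }c\ge2,}
where $Z$ is any subspace of codimension $2$.

Suppose $V=W\oplus\R u$. For $y\in\sD^{q-1}(W)$, define $y\wedge u\in\sD^q(V)$ by
adding $\R u$ to each member of each flag and replacing each coefficient $w$ by
$w\wedge u$. Note that $\sD^0(W)$ is $\R$ for $W=0$, and is zero otherwise. For a
polytope $Q\subset W$ and $q\ge2$,
\eq{5.2}{h^q(Q\times[0,u])=\pm h^{q-1}(Q)\wedge u,}
since the chains of faces passing through the top and the bottom of the prism
cancel in pairs.

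\begin{lem}\label{lem5.1} Let $q\ge1$ and $z\in\sD^q(V)$. Assume $z_H=0$ for every
hyperplane $H\neq W$ with $u\notin H$. Then $z=y\wedge u$ for some
$y\in\sD^{q-1}(W)$.
\end{lem}
\begin{proof} We must show that $z$ is supported on flags all of whose members
contain $u$. Use induction on $c$, the case $c=0$ being trivial. For $c=1$,
projecting \eqref{5.1} to $\bigwedge^q(V/\R u)$ gives $z_W=0$.

Let $c\ge2$, let $H$ be a hyperplane containing $u$, and let $Z\subset H$ be a
hyperplane of $H$ not containing $u$. Then $H$ is the only hyperplane through $Z$
which contains $u$. By \eqref{5.1}, $(z_H)_Z$ is zero unless $Z=H\cap W$, and then
it equals $-(z_W)_Z$. So the induction hypothesis applies to $z_H$, which is
therefore supported on flags containing $u$. In particular $(z_H)_{H\cap W}=0$.
It follows that all faces of $z_W$ vanish, whence $z_W=0$.
\end{proof}

\begin{prop}\label{prop5.2} Let $G\subset SO(W)$ act on the orthogonal sum
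$V=W\oplus\R e$, fixing $e$. For a subspace $Y\subset W$, let $G_Y$ be its
pointwise stabilizer and $Y^\perp$ its orthogonal complement in $W$. If
$\sK(Y^\perp,G_Y)=0$ for all $Y\neq W$, then $\sK(V,G)=0$.
\end{prop}
\begin{proof} Fix $q\ge1$. Consider sequences $p=(p_1,\dotsc,p_k)$, $k\ge0$, of
nonzero, pairwise orthogonal vectors in $W$. Put
$$u_i=e+p_1+\ldots+p_i,\quad W_i=\{p_1,\dotsc,p_i\}^\perp\subset W,\quad
V_i=W_i\oplus\R u_i,$$
and write $W_p=W_k$. Each $V_{i+1}$ is a hyperplane in $V_i$, and $V_0=V$. For
$z\in\sD^q(V)$, let $z_p\in\sD^q(V_k)$ be the iterated face along
$V_1,\dotsc,V_k$. These subspaces determine $p$, so only finitely many $z_p$ are
nonzero.

A hyperplane of $V_k$ which differs from $W_k$ and does not contain $u_k$ cuts the
affine space $u_k+W_k$ in an affine hyperplane missing $u_k$. If $u_k+p_{k+1}$ is
its point nearest to $u_k$, then the given hyperplane is the $V_{k+1}$ of the
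extended sequence. By lemma \ref{lem5.1}, we conclude:
\eq{5.3}{\text{if $z_{p'}=0$ for all $p'$ of length $k+1$, then }
z_p\in\sD^{q-1}(W_p)\wedge u_k .}

Let $S_p$ be the simplex with vertices $0,u_0,\dotsc,u_k$. Define
$$s_p:\sD^{q-1}(W_p)\to\sD^q(V),\qquad s_p(y)=h^q(y\times S_p).$$
For $q\ge2$ we regard $y$ as an element of $\sP(W_p,1)$ by \eqref{2.3}, orienting
$W_p$ by means of $p$ and the orientation of $W$. For $q=1$ the source is zero
unless $W_p=0$, and then we put $s_p(y)=y\cdot h^1(S_p)$ for $y\in\R$. One has
$gs_p(y)=s_{gp}(gy)$ for $g\in G$.

For a convex polytope $Q\subset W_p$, consider the facets of
$Q\times{\rm conv}(0,u_i,\dotsc,u_k)$ in $V_i$. If $i<k$, the facet obtained by
omitting $u_i$ has direction $V_{i+1}$. Every other facet, and every facet if
$i=k$, has a direction which either equals $W_i$ or contains $u_i$. With
\eqref{5.2} this gives
\eq{5.4}{\begin{gathered}s_p(y)_p=\pm y\wedge u_k,\\
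s_p(y)_{p'}=0\ \text{ unless $p'$ is an initial segment of $p$.}
\end{gathered}}
By \eqref{5.3} and \eqref{5.4}, we can remove the nonzero $z_p$ of greatest length
by subtracting elements $s_p(y_p)$ from $z$. Since $z_p=z$ for the empty sequence,
descending induction shows that every $z$ is a finite sum $\sum s_p(y_p)$.

Suppose now that such a sum vanishes in $\sC^q(V)_G$, and let $k$ be the greatest
length occurring in it. Define a $G$-equivariant map
$$r:\sC^q(V)\to\bigoplus_{p\text{ of length }k}\sC^{q-1}(W_p)$$
by taking the iterated face along $p$, retaining the summands indexed by
$q$-planes which contain $u_k$, and dividing by $u_k$. By \eqref{5.4},
$r(z)=(\pm y_p)$, with signs constant on $G$-orbits. The stabilizer of $p$ is
$G_Y$, where $Y$ is the span of $p$, and $W_p=Y^\perp$. Our hypothesis therefore
says that
$$\Big(\bigoplus_{p\text{ of length }k}\sD^{q-1}(W_p)\Big)_G\to
\Big(\bigoplus_{p\text{ of length }k}\sC^{q-1}(W_p)\Big)_G$$
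is injective. (For $q=1$ the source is zero or the map is the identity.) So the
terms of length $k$ sum to zero in $\sD^q(V)_G$. Delete them and repeat. We find
$z=0$ in $\sD^q(V)_G$.
\end{proof}

We need two further known results. Let $U(1)\subset SU(2)$ be a maximal torus and
$\R^3$ the adjoint representation. First, $H_2(U(1),\Q)\to H_2(SU(2),\Q)$ is onto.
This is due to Mather and to Alperin-Dennis \cite{AD}. Second,
$H_2(SU(2),\R^3)=0$, which is a form of Sydler's theorem, and
$H_1(U(1),\R^3)\to H_1(SU(2),\R^3)$ is onto (\cite{DS}, and \cite{D2}, Chapter 6).
Since $SU(2)$ is perfect and has no coinvariants in $\R^3$, these give
\eq{5.5}{H_i(U(1),X)\to H_i(SU(2),X)\ \text{ is onto for }i\le2,\ X=\R,\ \R^3 .}

\begin{lem}\label{lem5.3} Let $G$ be the diagonal torus $T^2$, or $SU(2)$, or
$U(2)$, or a circle acting on $\C^2$ with weights $0<a\le b$. Then
$\sK(\C^2,G)=0$.
\end{lem}
\begin{proof} For a circle with $a<b$, use theorem \ref{thm3.5}. All the other
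groups contain $-1$, which acts on $F^q$ by $(-1)^q$. So we need only consider
$q=c=2$.

For a circle with $a=b$, the proper nonzero invariant subspaces are the complex
lines $L$. The complex $M$ is $\bigoplus_L\bigwedge^2L\to(\bigwedge^2V)^T$. This
map is onto, since hermitian matrices of rank $1$ span all hermitian matrices.
Thus $H_0(M)=0$, while $H_1(M)\subset M_1=H_1(\bar M)$. Proposition \ref{prop3.1}
gives $\sK^2=0$.

For the three remaining groups we use \eqref{2.5}. The complex $E$ has two terms,
$E_0=\bigwedge^2V$ and $E_1=\bigoplus_H\bigwedge^2H$, where $H$ runs through the
real hyperplanes. There is an exact sequence
$$H_2(G,E_0)\to H_2(G,E)\to H_1(G,E_1)\xrightarrow{\ \iota\ }H_1(G,E_0).$$
We claim $\iota$ is injective. Let $\omega_1,\omega_2\in\bigwedge^2V$ be the area
elements of the coordinate axes $L_1,L_2$.

For $SU(2)$, hyperplanes have finite stabilizers, and $H_1(G,E_1)=0$. For $U(2)$
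there is one orbit, that of $H=\C\oplus\R$, with stabilizer $U(1)\times\{\pm1\}$.
Thus $H_1(G,E_1)=A\otimes\R\omega_1$. The determinant and the K\"ahler form define
a map $H_1(G,E_0)\to A\otimes\R$ whose composite with $\iota$ is an isomorphism.
For $T^2$, the hyperplanes with infinite stabilizer are those containing $L_1$ or
$L_2$. They form two orbits, and
$H_1(G,E_1)=A\otimes\R\omega_1\oplus A\otimes\R\omega_2$. This injects into
$H_1(T^2,\Q)\otimes(\R\omega_1\oplus\R\omega_2)=H_1(G,E_0)$.

The claim shows that $\sK^2$ is the image of $\tau$. For $T^2$, the source of
$\tau$ is $H_2(T^2,\Q)\otimes(\R\omega_1\oplus\R\omega_2)$. As $\omega_i$ is the
boundary of the invariant chain $(\omega_i;L_i)\in F_1$, we get $\tau=0$. For
$SU(2)$ and $U(2)$, write $\bigwedge^2V=\R\oplus\C\oplus\R^3$, with $G$ acting on
$\C$ by the determinant. By \eqref{5.5}, and by the K\"unneth formula for the
double cover $U(1)\times SU(2)$ of $U(2)$, every class in $H_2(G,\bigwedge^2V)$
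comes from a maximal torus. We have already seen that $\tau$ vanishes for these
tori, so it vanishes for $G$.
\end{proof}

\begin{thm}\label{thm5.4} Let $G\subset O(V)$ be a closed subgroup whose identity
component fixes pointwise a subspace of codimension at most $4$. Then two
polytopes are equidecomposable under $V\rtimes G$ if and only if they have the same
Dehn invariant $\delta_G$. In particular this holds for every closed subgroup of
$O(n)$, $n\le4$.
\end{thm}
\begin{proof} We show $\sK(V,G)=0$ by induction on $n$. By \eqref{2.4} we may
assume $G$ is connected. If $G$ fixes a vector $e\neq0$, the pairs $(Y^\perp,G_Y)$
of proposition \ref{prop5.2} satisfy the hypothesis of the theorem in smaller
dimension, and that proposition applies.

Otherwise $n\le4$. Up to conjugation in $O(n)$, the closed connected subgroups
without nonzero fixed vectors are $SO(2)$, $SO(3)$ and $SO(4)$ in their standard
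representations, and the groups of lemma \ref{lem5.3}. The group $SO(2)$ is covered
by theorem \ref{thm3.5}. A polytope and its mirror image are equidecomposable by
proper motions (\cite{D2}, Theorem 2.2), so $SO(3)$ and $SO(4)$ are covered by the
theorems of Sydler \cite{Sy} and Jessen \cite{J}. Lemma \ref{lem5.3} treats the
remaining groups.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} Alperin, R.; Dennis, R. K.: $K_2$ of quaternion algebras, J. Algebra
{\bf 56} (1979), 262--273.

\bibitem{C} Cheeger, J.: Invariants of flat bundles, Proceedings of the
International Congress of Mathematicians (Vancouver, 1974), vol. 2, 3--6.

\bibitem{D1} Dupont, J. L.: Algebra of polytopes and homology of flag complexes,
Osaka J. Math. {\bf 19} (1982), 599--641.

\bibitem{D2} Dupont, J. L.: Scissors congruences, group homology and characteristic
classes, Nankai Tracts in Mathematics {\bf 1}, World Scientific, 2001.

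\bibitem{DS} Dupont, J. L.; Sah, C.-H.: Homology of Euclidean groups of motions made
discrete and Euclidean scissors congruences, Acta Math. {\bf 164} (1990), 1--27.

\bibitem{H} Hadwiger, H.: Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie,
Springer, 1957.

\bibitem{J} Jessen, B.: Zur Algebra der Polytope, Nachr. Akad. Wiss. G\"ottingen
Math.-Phys. Kl. II (1972), 47--53.

\bibitem{JT} Jessen, B.; Thorup, A.: The algebra of polytopes in affine spaces, Math.
Scand. {\bf 43} (1978), 211--240.

\bibitem{KKT} Khovanskii, A.; Kiritchenko, V.; Timorin, V.: Valuations on polyhedra
and topological arrangements, arXiv:2601.03176.

\bibitem{L} Lusztig, G.: The discrete series of $GL_n$ over a finite field, Annals of
Mathematics Studies {\bf 81}, Princeton, 1974.

\bibitem{MR} Maclachlan, C.; Reid, A. W.: The arithmetic of hyperbolic $3$-manifolds,
Graduate Texts in Mathematics {\bf 219}, Springer, 2003.

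\bibitem{M} Malkiewich, C.: On higher scissors congruence, arXiv:2210.08082.

\bibitem{S} Sah, C.-H.: Hilbert's third problem: scissors congruence, Research Notes
in Mathematics {\bf 33}, Pitman, 1979.

\bibitem{Sy} Sydler, J.-P.: Conditions n\'ecessaires et suffisantes pour
l'\'equivalence des poly\`edres de l'espace euclidien \`a trois dimensions, Comment.
Math. Helv. {\bf 40} (1965), 43--80.

\end{thebibliography}

\end{document}
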